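\documentclass[11pt]{article}

\usepackage{fullpage, amsmath, amssymb, amsthm}

\title{Simplifying voting trees:\\ tournaments are not inherently nonfinitely based}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\T}{\mathbf{T}}
\newcommand{\gen}[1]{\langle #1 \rangle}

\begin{document}
\maketitle

\begin{abstract}
  A voting tree chooses a winner from a tournament by running a fixed
  schedule of pairwise elections.  Algebraically, it is a term in the
  operation which sends two candidates to the winner of their match, and two
  trees which always elect the same candidate form an \emph{identity}\/ of
  tournaments.  Je\v{z}ek, Markovi\'c, Mar\'oti, and McKenzie proved that
  these identities have no finite basis.  This left open whether the variety
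  they define is \emph{inherently}\/ nonfinitely based, that is, whether every
  finite set of them has an infinite, finitely generated model.  Je\v{z}ek
  showed that the identities in three variables do have such a model.

  We answer the question in the negative: every finitely generated model of
  the identities in thirty variables is finite.  Consequently, one finite list
  of rewriting rules reduces every voting tree to a size bounded in terms of
  the number of candidates.  The proof builds on an idea of Iglesias, Ince,
  and Loh, who used voting trees as gates for computing on a directed 3-cycle.
\end{abstract}

\section{Introduction}

Majority voting compares candidates two at a time, and the results of all such
comparisons form a tournament.  A standard way to extract a single winner is a
\emph{voting tree}, a binary tree whose leaves carry the names of candidates,
with repetition allowed.  Each internal node receives the winner of the match
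between its two children, and the candidate who reaches the root is elected.
These procedures go back to Farquharson \cite{farquharson}.  Their ability to
find candidates of large out-degree was studied in \cite{fps} and \cite{iil},
and the rules that they implement were characterized by Horan \cite{horan}.
Very different trees can implement the same rule, and it is natural to ask how
far a tree can be simplified by local changes.

This question belongs to universal algebra, so we begin with the vocabulary of
that subject.  A \emph{groupoid}\/ is a set with one binary operation.  A
tournament becomes a groupoid when $xy$ is defined to be the winner of the
match between $x$ and $y$, with $xx = x$.  Voting trees are then exactly the
groupoid terms.  We associate products to the left, so that $xyz$ means
$(xy)z$.  An \emph{identity of tournaments}\/ is an equation between terms
which holds in every tournament, such as $xy = yx$ or $xyx = xy$.  Let $\T$ be
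the variety of all groupoids which satisfy these identities, and let $\T_n
\supseteq \T$ be the variety defined by those identities which use at most $n$
variables.

A variety is \emph{finitely based}\/ if finitely many identities define it,
and \emph{locally finite}\/ if its finitely generated members are finite.  The
variety $\T$ is locally finite, because a term in $n$ variables is determined
by its values on tournaments with at most $n$ vertices.  By an argument of
Birkhoff \cite{birkhoff}, each $\T_n$ is therefore finitely based: the
multiplication table of the free algebra of $\T$ on $n$ generators supplies a
basis.

In 1975, M\"uller, Ne\v{s}et\v{r}il, and Pelant \cite{mnp} asked whether $\T$
itself is finitely based.  Je\v{z}ek, Markovi\'c, Mar\'oti, and McKenzie
\cite{jmmm-nfb} proved that it is not.  They studied the variety further in
\cite{jmmm-variety}, and Mar\'oti \cite{maroti} determined its finite
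subdirectly irreducible members.  These results leave open whether the failure
is of the strongest kind.  A locally finite variety is \emph{inherently
nonfinitely based}\/ if no finitely based, locally finite variety contains it.
Many varieties of groupoids have this property; see \cite{bmw}.  Every
finitely based variety containing $\T$ contains some $\T_n$, so the problem is
to decide whether any $\T_n$ is locally finite.  To our knowledge, the only
previous progress is due to Je\v{z}ek \cite{jezek}, who proved that $\T_3$ is
not.  Our main result settles the problem.

\begin{theorem}
  The variety $\T_{30}$ is locally finite.  In particular, the variety
  generated by tournaments is not inherently nonfinitely based.
  \label{thm:main}
\end{theorem}

To translate this back to elections, regard an identity as a rewriting rule,
which may be applied in either direction at any node, with arbitrary subtrees
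in place of its variables.  By \cite{jmmm-nfb}, no finite list of valid rules
connects all pairs of equivalent trees.  However, the free algebra of
$\T_{30}$ on $k$ generators is finite, so a finite basis of $\T_{30}$ achieves
the following.

\begin{corollary}
  There are a finite list of rewriting rules, each preserving the winner on
  every tournament, and a function $f$, such that for every $k$, every voting
  tree on $k$ candidates can be rewritten into one with at most $f(k)$ leaves.
\end{corollary}

Theorem \ref{thm:main} is the combination of two statements.  Our groupoids
satisfy $xx = x$, so every class of a congruence is a subgroupoid.  Such a
class is a \emph{semilattice}\/ if the operation is associative on it, as it
is on a transitive tournament.  The \emph{index}\/ of an equivalence relation
is its number of classes.  The first statement deals with transitive behavior,
and needs only four variables.  It plays the role that Brown's lemma
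\cite{brown} plays for semigroups.

\begin{theorem}
  Let $A \in \T_4$ be finitely generated.  If $A$ has a congruence of finite
  index whose classes are semilattices, then $A$ is finite.
  \label{thm:semilattice}
\end{theorem}

The second deals with cyclic behavior, and takes most of the work.

\begin{theorem}
  Every finitely generated $A \in \T_{30}$ has a congruence of finite index
  whose classes are semilattices.
  \label{thm:cyclic}
\end{theorem}

Our starting point is the discovery of Iglesias, Ince, and Loh \cite{iil} that
voting trees can compute.  They treated the vertices of a directed 3-cycle as
values, built a tree which rotates those values, and composed such trees into
arithmetic gates.  We use gates of the same kind, designed to work when the
3-cycle sits in an arbitrary tournament and the inputs are arbitrary vertices.
Their purpose is to save variables.  An identity of $\T_{30}$ can mention only
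thirty elements of $A$, but a conjunction gate packs any finite number of
conditions into a single element.

This lets us construct subsets of $A$, called \emph{charts}, which behave
locally like the set of vertices that complete a given arc to a 3-cycle.  The
construction imitates the use of ultrafilters in Stone's representation of
Boolean algebras.  A rotation gate moves a chart from one arc to the next, and
we show that only boundedly many sets can be reached in this way.  Following
3-cycles through shared arcs is in the spirit of Gallai's forcing relation
\cite{gallai} and of the work of Boussa\"{\i}ri, Ille, Lopez, and Thomass\'e
\cite{bilt}.  Beyond basic universal algebra, we quote two results: Mar\'oti's
theorem, and the theorem of Green and Rees on idempotent semigroups.  Both are
stated where they are needed.

\section{Readings and gates}

In any groupoid, we write $x \to y$ when $xy = x$.  Thus $x \to x$ and $xy \to
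x$ always hold in $\T_2$.  In a tournament, $x$ \emph{beats}\/ $y$ if $x \to
y$ and $x \neq y$, and $(a,b,c)$ is a \emph{3-cycle}\/ if $a$ beats $b$, $b$
beats $c$, and $c$ beats $a$.  We write $\gen{X}$ for the subgroupoid
generated by $X$.

\subsection{Readings}

The following theorem allows us to verify statements about a few elements by
looking at actual tournaments.

\begin{theorem}[Mar\'oti \cite{maroti}]
  Every finite subdirectly irreducible member of $\T$ is a tournament.
  \label{thm:maroti}
\end{theorem}

\begin{definition}
  Let $X$ be a finite subset of a groupoid.  A \textbf{reading} of $X$ is a
  homomorphism from $\gen{X}$ to a tournament.  When a reading is under
  discussion, $\bar{x}$ denotes the image of $x$.
\end{definition}

\begin{corollary}
  Let $A \in \T_n$, and let $X \subseteq A$ have at most $n$ elements.  Then
  $\gen{X}$ is finite, and any two distinct elements of $\gen{X}$ have
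  distinct images in some reading of $X$.
  \label{cor:readings}
\end{corollary}

\begin{proof}
  Substituting terms in $n$ variables into an identity of tournaments produces
  an identity in $n$ variables, so $\gen{X} \in \T$.  Hence $\gen{X}$ is
  finite.  It is a subdirect product of its subdirectly irreducible quotients,
  and these are tournaments by Theorem \ref{thm:maroti}.
\end{proof}

For example, in $\T_3$, the relations $y \to s$ and $y \to t$ imply $y \to
st$, because this is so in every reading of $\{y,s,t\}$.

\subsection{Gates}

For vertices $b$ and $c$ of a tournament, let $Z(b,c)$ be the set of all $w$
for which $(w,b,c)$ is a 3-cycle.  It is empty unless $b$ beats $c$.  We think
of membership in $Z(b,c)$ as the value ``true.''

\begin{definition}
  The \textbf{conjunction gate} for the pair $(b,c)$ is the voting tree
  \begin{displaymath}
    w \wedge_{b,c} w' = w\,(bc)\,c\,w'\,(bc)\,c\,w' \,.
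  \end{displaymath}
  We drop the subscript when the pair is clear.  The \textbf{rotation gate}
  for the triple $(a,b,c)$ sends the input $x$ to $xabca$.
\end{definition}

These correspond to the multiplication gate and the yield gate of \cite{iil}.
We also need to recognize the value ``false'' by an equation, which is the
first part of the next lemma.

\begin{lemma}
  The following hold in every tournament.
  \begin{enumerate}
    \item[(a)] $w \notin Z(b,c)$ if and only if $w(bc)c = w(bc)$.
    \item[(b)] $w \wedge w' \in Z(b,c)$ if and only if both $w$ and $w'$ are
      in $Z(b,c)$, and then $w \wedge w' = w'$.  If $w' \in Z(b,c)$ and $w
      \notin Z(b,c)$, then $w \wedge w'$ is $c$ or $w$, and it beats $w'$.
    \item[(c)] If $(a,b,c)$ is a 3-cycle, then $x \in Z(a,b)$ if and only if
      $xabca \in Z(b,c)$.
  \end{enumerate}
  \label{lem:gates}
\end{lemma}

\begin{proof}
  If $b$ does not beat $c$, then $bc = c$ and $Z(b,c)$ is empty, so (a) and
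  (b) are immediate.  Suppose that $b$ beats $c$.  Exactly one of three cases
  occurs:
  \begin{equation}
    wbc = \left\{
    \begin{array}{ll}
      c & \text{if $w \in Z(b,c)$;} \\
      b & \text{if $b \to w$;} \\
      w & \text{if $w$ beats both $b$ and $c$.}
    \end{array}
    \right.
    \label{eq:cases}
  \end{equation}
  The corresponding values of $wb$ are $w$, $b$, and $w$, which proves (a).

  For (b), the output is one of $wbc$, $b$, $c$, and $w'$, and the first three
  are never in $Z(b,c)$.  So we may assume that $w' \in Z(b,c)$.  If $w \in
  Z(b,c)$, then $wbcw' = c$, and the remaining matches against $b$, $c$, $w'$
  produce $w'$.  Otherwise, either $wbcw' = w'$ and the remaining matches
  produce $c$, or $w$ beats all of $b$, $c$, $w'$ and is itself the output.

  For (c), apply \eqref{eq:cases} to $xab$.  If $x \in Z(a,b)$, the output is
  $bca = a \in Z(b,c)$.  If $a \to x$, it is $aca = c$.  If $x$ beats $a$ and
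  $b$, it is $x$ when $x$ beats $c$, and $c$ otherwise.  None of these last
  outputs is in $Z(b,c)$.
\end{proof}

\section{Semilattice classes}

In this section we prove Theorem \ref{thm:semilattice}.  Until that proof is
complete, $A \in \T_4$, and $\theta$ is a congruence of $A$ whose classes are
semilattices.  We first show that related elements behave like neighbors in a
linear order.

\begin{lemma}
  Suppose that $u \mathrel{\theta} v$.  Then $(\bar u, \bar v, \bar z)$ is not
  a 3-cycle, for any $z$ and any reading defined at $u,v,z$.  If moreover $u
  \to v$, then $v \to z$ implies $u \to z$, and $z \to u$ implies $z \to v$.
  \label{lem:cover}
\end{lemma}

\begin{proof}
  The elements $uz$, $vz$, and $vzu$ lie in one class, since $uzu = uz$.  If
  $(\bar u, \bar v, \bar z)$ were a 3-cycle, their images would be $\bar z$,
  $\bar v$, and $\bar u$.  This is impossible, because the class is
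  associative and a 3-cycle is not.  If either implication failed, then by
  Corollary \ref{cor:readings} it would fail in a reading of $\{u,v,z\}$, and
  there $(\bar u, \bar v, \bar z)$ would be a 3-cycle.
\end{proof}

Say that a word $z_1 \ldots z_m$ with letters in $A$ \emph{merges}\/ $u$ and
$v$ if $uz_1 \cdots z_m = vz_1 \cdots z_m$.

\begin{lemma}
  If $u \mathrel{\theta} v$, then whether a word merges $u$ and $v$ depends
  only on its set of letters.
  \label{lem:merge}
\end{lemma}

\begin{proof}
  We begin with two letters $x$ and $y$.  Consider a reading of $\{u,v,x,y\}$
  in which $\bar u \neq \bar v$, say with $\bar u$ beating $\bar v$.  If $\bar
  x \to \bar u$, then $\bar x \to \bar v$ by Lemma \ref{lem:cover}, so $\bar u
  \bar x = \bar v \bar x$.  Otherwise $\bar u \bar x = \bar u$ beats $\bar v
  \bar x$, and the same reasoning applies to the related pair $(ux,vx)$ and
  the letter $y$.  Therefore $\bar u \bar x \bar y = \bar v \bar x \bar y$
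  exactly when $\bar x \to \bar u$ or $\bar y \to \bar u$.  This condition is
  symmetric in $x$ and $y$, so Corollary \ref{cor:readings} gives
  \begin{equation}
    uxy = vxy \quad \Longleftrightarrow \quad uyx = vyx \,.
    \label{eq:swap}
  \end{equation}

  For a word $\omega$, let $K_\omega$ be the equivalence relation consisting
  of the pairs in $\theta$ which $\omega$ merges.  We show by induction on
  length that $K_\omega$ is a congruence, the empty word being trivial.  If
  $K_\omega$ is a congruence, then $A/K_\omega$ and $\theta/K_\omega$ satisfy
  the hypotheses of this section, and \eqref{eq:swap} in that quotient says
  that $K_{xy\omega} = K_{yx\omega}$.  Also $K_{x\omega} \subseteq
  K_{xy\omega}$.  So $(u,v) \in K_{x\omega}$ implies $(uy,vy) \in
  K_{x\omega}$, and $K_{x\omega}$ is a congruence.

  The equality $K_{xy\omega} = K_{yx\omega}$ now holds for every $\omega$, and
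  it survives the addition of a common prefix.  Thus letters may be permuted
  freely.  Repetitions may be deleted because $uxx = ux$.
\end{proof}

Let $\pi = (F_0, \ldots, F_m)$ be a sequence of $\theta$-classes, with $m \geq
1$.  A \emph{lift}\/ of $\pi$ is a sequence $y_0 \to y_1 \to \cdots \to y_m$
with $y_i \in F_i$.  Let $R_\pi$ be the set of pairs $(y_0,y_m)$ which arise
from lifts.  Joining two sequences at a common end corresponds to composing
their relations.

\begin{lemma}
  If $F_0 = F_m$, then $R_\pi \circ R_\pi = R_\pi$.
  \label{lem:idempotent}
\end{lemma}

\begin{proof}
  Fix a lift $y_0, \ldots, y_m$, and let $\omega$ be the word $y_m \ldots
  y_0$.  For $x \in F_m$, put $x_i = x y_m \cdots y_i$.  When $x = y_m$ we
  have $x_i = y_i$, so in general $x_i \in F_i$.  Also $x_0 \to \cdots \to x_m
  \to x$, and hence $x_{m-1} \to x$ by Lemma \ref{lem:cover}.  If $\omega$
  merges $x$ and $y_m$, then $x_0 = y_0$, and we conclude that $(y_0,x) \in
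  R_\pi$.

  Any word which begins with $y_0 y_m$ merges $y_0$ and $y_m$.  By Lemma
  \ref{lem:merge}, so does $\omega$.  Therefore $(y_0,y_0) \in R_\pi$, which
  proves that $R_\pi \subseteq R_\pi \circ R_\pi$.

  For the other inclusion, let $z_0, \ldots, z_m$ be a second lift with $z_0 =
  y_m$, and take $x = z_m$.  We claim that $y_i z_i \to x_i$ for all $i$.  For
  $i = m$ the two sides are equal.  Suppose that the claim holds for $i+1$.
  By Lemma \ref{lem:cover}, we have $y_i z_i \to y_{i+1}$ and $y_i z_i \to
  z_{i+1}$, so $y_i z_i \to y_{i+1} z_{i+1}$.  The same lemma now gives $y_i
  z_i \to x_{i+1}$.  Since also $y_i z_i \to y_i$, we obtain $y_i z_i \to
  x_{i+1} y_i = x_i$, proving the claim.

  In particular, $y_0 y_m \to x_0 \to y_0$ in the semilattice $F_0$, so $x_0
  y_m = y_0 y_m$.  This says that the word $\omega y_m$ merges $z_m$ and
  $y_m$.  It has the same letters as $\omega$, so $\omega$ merges them too,
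  and $(y_0,z_m) \in R_\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:semilattice}]
  We first show that there are only finitely many relations $R_\pi$.  As in
  the path decomposition of McNaughton and Yamada \cite{my}, we induct on the
  set $\Sigma$ of classes allowed in the interior of $\pi$.  The case $\Sigma
  = \emptyset$ is clear, as $\theta$ has finite index.  When a new class $F$
  is allowed, cut $\pi$ at every interior occurrence of $F$.  The pieces have
  their interiors in $\Sigma$, and all but the first and last both begin and
  end at $F$.  The finitely many relations of these middle pieces generate a
  semigroup in which every element is idempotent, by Lemma
  \ref{lem:idempotent}.  Green and Rees \cite{gr} proved that every finitely
  generated semigroup satisfying $x^2 = x$ is finite, and this completes the
  induction.

  Now let $G$ be a finite generating set, and consider a voting tree with
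  labels in $G$ and value $t \in A$.  Each leaf has a label $g$, and a
  sequence $\sigma$ which lists the classes of the values found on the path
  from the root to that leaf, inclusive.  We claim that for any $y \in A$,
  with class $Y$,
  \begin{equation}
    y \to t \quad \Longleftrightarrow \quad (y,g) \in R_{Y\sigma}
    \text{ for every leaf.}
    \label{eq:leaves}
  \end{equation}
  The forward direction holds because the values along a path form a lift.
  For the converse we induct on the tree, a single leaf being trivial.  Let $t
  = t_1 t_2$, where $t_1$ and $t_2$ are the values of the two subtrees, and
  let $F$ be the class of $t$.  Choose a lift for each leaf, and let $y' \in
  F$ be the product of the second terms of these lifts.  Then $y \to y'$, and
  by Lemma \ref{lem:cover}, $y'$ can replace the second term in every lift.
  By induction $y' \to t_1$ and $y' \to t_2$, so $y' \to t$.  Lemma
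  \ref{lem:cover} then gives $y \to t$.

  By \eqref{eq:leaves}, the class $F$ of $t$ and the set of pairs
  $(R_{F\sigma}, g)$ together determine $\{y \in F : y \to t\}$.  This set
  determines $t$, because $s \to t \to s$ forces $s = t$.  There are finitely
  many possibilities for these data, so $A$ is finite.
\end{proof}

We will also apply the theorem to arbitrary congruences, in the following
form.  Strong components are a standard tool for groupoids of this kind; see
\cite{bulatov}.

\begin{corollary}
  Let $\theta$ be any congruence of finite index on a finitely generated $A
  \in \T_4$.  Let $\theta^*$ relate two elements if each can be reached from
  the other by following arrows within one $\theta$-class.  Then $\theta^*$ is
  a congruence of finite index.
  \label{cor:strong}
\end{corollary}

\begin{proof}
  Write $x \leq y$ if $x$ can be reached from $y$ within a class.  Suppose
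  that $u \to v$ and $u \mathrel{\theta} v$.  For any $w$, the elements $uw$,
  $vwu$, and $vw$ lie in one class, and $uw \to vwu \to vw$.  To check the
  first arrow, take a reading.  If $\bar u \to \bar w$, both sides have image
  $\bar u$.  Otherwise the left side has image $\bar w$, and the right side
  has image $\bar w$ or $\bar u$.

  Hence multiplication preserves $\leq$, and $\theta^*$ is a congruence.
  Within a class we have $x, y \leq xy$, and $x, y \leq z$ implies $xy \leq zz
  = z$.  So on each class of $\theta/\theta^*$ the product is a least upper
  bound, and is associative.  Theorem \ref{thm:semilattice} now applies to
  $A/\theta^*$.
\end{proof}

\section{Charts}

For the rest of the paper, fix $A \in \T_{30}$ with a generating set $G$ of
size $k \geq 1$.  A reading sees only a small part of $A$, and need not extend
to a larger part.  Our next goal is to use the gates to produce objects which
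are defined on all of $A$.

\subsection{Conjunction}

Fix $b, c \in A$, and call $w \in A$ \emph{null}\/ for $(b,c)$ if $w(bc)c =
w(bc)$.  By Corollary \ref{cor:readings} and Lemma \ref{lem:gates}(a),
whenever $|X| \leq 30$ and $b,c,w \in \gen{X}$,
\begin{equation}
  \text{$w$ is null} \quad \Longleftrightarrow \quad
  \text{no reading of $X$ has $\bar w \in Z(\bar b, \bar c)$.}
  \label{eq:null}
\end{equation}
In particular, $b$ is null.  A \emph{conjunction}\/ is an expression built
from one or more elements of $A$, its \emph{factors}, using $\wedge =
\wedge_{b,c}$.  There is no limit on the number of factors.

\begin{lemma}
  If a conjunction is null, then so is every conjunction whose set of factors
  contains all of its factors.
  \label{lem:null}
\end{lemma}

\begin{proof}
  Write $u \approx v$ if, for every $z \in A$, the element $u \wedge z$ is
  null exactly when $v \wedge z$ is.  By \eqref{eq:null} and Lemma
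  \ref{lem:gates}(b), we have $u \wedge u \approx u$, $u \wedge v \approx v
  \wedge u$, and $(u \wedge v) \wedge w \approx u \wedge (v \wedge w)$.  For
  the same reason, $(u \wedge w) \wedge z$ is null exactly when $u \wedge (w
  \wedge z)$ is, so $u \approx v$ implies $u \wedge w \approx v \wedge w$.
  Thus $\wedge$ induces a semilattice operation on the classes of $\approx$.

  Again by \eqref{eq:null}, if $u$ is null then so is $u \wedge z$ for every
  $z$.  If also $u \approx v$, then taking $z = v$ shows that $v \wedge v$ is
  null, and hence so is $v$.  Finally, if the factors of $v$ include those of
  a null conjunction $u$, then $v \approx u \wedge v$, so $v$ is null.
\end{proof}

\begin{definition}
  A \textbf{chart} is a triple $(b,c,C)$, where $C \subseteq A$ is nonempty,
  is closed under $\wedge_{b,c}$, contains no element which is null for
  $(b,c)$, and has the following maximality property: for each $w \notin C$,
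  there is some $u \in C$ such that $u \wedge_{b,c} w$ is null.  A reading of
  $X$ \textbf{agrees} with the chart if $b, c \in \gen{X}$ and
  \begin{displaymath}
    C \cap \gen{X} = \{ w \in \gen{X} : \bar w \in Z(\bar b, \bar c) \} \,.
  \end{displaymath}
\end{definition}

\begin{lemma}
  Every nonempty set which is closed under $\wedge_{b,c}$ and has no null
  element is contained in the set $C$ of a chart $(b,c,C)$.  In particular,
  every element which is not null belongs to such a set.
  \label{lem:extend}
\end{lemma}

\begin{proof}
  By Zorn's lemma, extend the set to a maximal set $C$ with the same two
  properties.  If $w \notin C$, then some conjunction with factors in $C \cup
  \{w\}$ is null.  By Lemma \ref{lem:null}, we may take it to be $u \wedge w$
  with $u \in C$.  For the last statement, the same lemma shows that if $w$ is
  not null, then neither is any conjunction whose only factor is $w$.
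\end{proof}

The next lemma is where the conjunction gate saves variables.  The set
$\gen{X}$ may have far more than thirty elements, but one extra element
controls all of them.

\begin{lemma}
  Let $(b,c,C)$ be a chart.  Every set $X$ of at most 29 elements which
  contains $b$ and $c$ has a reading that agrees with the chart.
  \label{lem:agree}
\end{lemma}

\begin{proof}
  For each $w$ in the finite nonempty set $\gen{X} \setminus C$, choose $u_w
  \in C$ with $u_w \wedge w$ null.  Let $u \in C$ be a conjunction of all the
  $u_w$.  By Lemma \ref{lem:null}, $u \wedge w$ is null for every $w \in
  \gen{X} \setminus C$.

  Let $v$ be a conjunction of $u$ and all elements of $C \cap \gen{X}$.  It
  lies in $C$, so it is not null, and by \eqref{eq:null} some reading of $X
  \cup \{u\}$ has $\bar v \in Z(\bar b, \bar c)$.  By Lemma
  \ref{lem:gates}(b), this reading sends $u$ and all of $C \cap \gen{X}$ into
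  $Z(\bar b, \bar c)$.  It sends no $w \in \gen{X} \setminus C$ there, because
  $u \wedge w$ is null.  Its restriction to $\gen{X}$ is the required reading.
\end{proof}

Applying this to $\{b,c,x,y\}$ shows that both $C$ and $A \setminus C$ are
closed under multiplication.  Since $C$ is nonempty, it follows that \emph{the
set of every chart contains a generator}.

\subsection{Rotation}

We now move a chart to a neighboring arc.  It is essential that the result is
again a chart, so that Lemma \ref{lem:agree} remains available after any
number of moves.

\begin{lemma}
  Let $(b,c,C)$ be a chart, let $a \in C$, and put $C' = \{x : xabca \in C\}$.
  Then $(a,b,C')$ is a chart, and $c \in C'$.  Every reading which is defined
  at $a$ and agrees with $(b,c,C)$ also agrees with $(a,b,C')$.
  \label{lem:rotate}
\end{lemma}

\begin{proof}
  In such a reading $(\bar a, \bar b, \bar c)$ is a 3-cycle, so by Lemma
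  \ref{lem:gates}(c), an element $x$ of the domain lies in $C'$ exactly when
  $\bar x \in Z(\bar a, \bar b)$.  This will give the last statement.  Applied
  to the readings of $\{a,b,c,w,w'\}$ from Lemma \ref{lem:agree}, it also
  shows that $C'$ contains $c$, is closed under $\wedge_{a,b}$, and has no
  element which is null for $(a,b)$.

  It remains to check maximality.  Let $x \notin C'$, and choose $u \in C$
  such that $u \wedge_{b,c} (xabca)$ is null for $(b,c)$.  Pass $u$ through
  the rotation gates for $(b,c,a)$ and $(c,a,b)$ to obtain $v = ubcabcabc$,
  and put $u' = c \wedge_{a,b} v$.  By Lemma \ref{lem:gates}, an arbitrary
  reading of $\{a,b,c,u,x\}$ sends $u'$ into $Z(\bar a, \bar b)$ if and only
  if $(\bar a, \bar b, \bar c)$ is a 3-cycle and $\bar u \in Z(\bar b, \bar
  c)$.  A reading which agrees with $(b,c,C)$ therefore shows that $u' \in
  C'$.  Moreover, a reading which sent both $u'$ and $x$ into $Z(\bar a, \bar
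  b)$ would send both $u$ and $xabca$ into $Z(\bar b, \bar c)$, contrary to
  the choice of $u$.  So $u' \wedge_{a,b} x$ is null for $(a,b)$.
\end{proof}

We call $(a,b,C')$ the \emph{rotation}\/ of $(b,c,C)$ at $a$.  Rotating it at
$c$ gives a chart $(c,a,C'')$, and rotating that at $b$ returns $(b,c,C)$.
Indeed, for each $x$, one reading of $\{a,b,c,x\}$ agrees with both the first
chart and the last, so their sets are equal.

\begin{definition}
  Three charts $(b,c,C)$, $(a,b,C')$, $(c,a,C'')$ obtained in this way form a
  \textbf{frame} $\Phi$, with \textbf{corners} $a,b,c$ and \textbf{span}
  $S(\Phi) = C \cup C' \cup C''$.  Two distinct frames are \textbf{adjacent}
  if they share a chart, and $d(\Phi,\Psi)$ denotes distance in the resulting
  \textbf{frame graph}.
\end{definition}

A frame is determined by any one of its charts together with the third corner.
A reading which is defined at the corners and agrees with one of the charts
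agrees with all three, and we then say that it agrees with the frame.

Relative to a 3-cycle $(a,b,c)$ in a tournament, every vertex $x$ has exactly
one of five \emph{positions}: it lies in $Z(b,c)$, in $Z(a,b)$, or in
$Z(c,a)$, or it beats all three vertices, or it is beaten by all three.  This
is clear when $x$ is on the cycle.  Otherwise, unless the three results of $x$
are the same, they change from a win to a loss exactly once around the cycle.

Now take a reading which agrees with $\Phi$ and is defined at $x \in A$.  The
position of $\bar x$ relative to $(\bar a, \bar b, \bar c)$ does not depend on
the reading.  The first three positions correspond to membership in $C$, $C'$,
and $C''$, and the last two are distinguished by whether $xcba \notin C$ or
$xcba \in C$.  We call this the position of $x$ relative to $\Phi$, and in the
last two cases we say that $x$ is \emph{above}\/ or \emph{below}\/ $\Phi$,
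respectively.

A \emph{step}\/ passes from one 3-cycle of a tournament to another by keeping
an arc and replacing the third vertex.  The following lemma collects the facts
that relate steps to the frame graph.

\begin{lemma}
  Let $\Phi$ be a frame.
  \begin{enumerate}
    \item[(a)] The span $S(\Phi)$ consists of the corners of $\Phi$ and of its
      neighbors.  It contains more generators than the set of any one chart of
      $\Phi$.
    \item[(b)] A reading which agrees with $\Phi$ agrees with every frame on a
      walk from $\Phi$, provided that it is defined at all corners on the
      walk.  No element is above one frame and below an adjacent one.
    \item[(c)] Suppose that a reading of $X$ agrees with $\Phi$, and that $m$
      steps within the image of $X$ lead from the image of $\Phi$ to a 3-cycle
      $\Delta$.  Then a walk of length at most $m$ leads from $\Phi$ to a
      frame with image $\Delta$.  Each new corner may be chosen to be any
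      element of $X$ with the required image.
    \item[(d)] Suppose that the frames on a walk have at most 28 corners in
      total.  If $(b,c,C_1)$ and $(b,c,C_2)$ are charts of these frames, then
      $C_1 = C_2$.
  \end{enumerate}
  \label{lem:frames}
\end{lemma}

\begin{proof}
  The frames containing a chart $(b,c,C)$ correspond to the choices of a third
  corner in $C$.  The three sets of a frame are disjoint, and each contains a
  generator.  This proves (a).  The first part of (b) follows from Lemma
  \ref{lem:rotate}, and the second follows by comparing the element with a
  shared corner, in a reading which agrees with both frames.  For (c), if
  $(b,c,C)$ is a chart of the current frame and $(\bar v, \bar b, \bar c)$ is
  a 3-cycle, then $v \in C$, so $v$ can serve as the third corner.  For (d),
  add any $x \in A$ to the set of corners.  By Lemma \ref{lem:agree} and (b),
  some reading of this set agrees with both charts, so $x \in C_1$ exactly
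  when $x \in C_2$.
\end{proof}

\section{Distances between frames}

In this section we show that every component of the frame graph has diameter
less than $230k^2$.  Along a shortest path, frames turn out to be either
nested or stacked one over another, and each of these patterns uses up
generators.

\subsection{Nested frames}

We start with an observation about tournaments.

\begin{lemma}
  Suppose that exactly two vertices of a 3-cycle $\Delta$ lie in $Z(b,c)$.
  Then two steps, whose new vertices are $b$ and $c$ in some order, lead from
  $\Delta$ to a 3-cycle containing the arc $(b,c)$.
  \label{lem:two}
\end{lemma}

\begin{proof}
  Write $\Delta = (v,q,r)$ with $q, r \in Z(b,c)$.  We have $v \neq b$ because
  $v$ beats $q$, and $v \neq c$ because $r$ beats $v$.  As $v \notin Z(b,c)$,
  either $v$ beats $c$ or $b$ beats $v$.  In the first case, step to $(v,c,r)$
  and then to $(r,b,c)$.  In the second, step to $(v,q,b)$ and then to
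  $(q,b,c)$.
\end{proof}

\begin{definition}
  A pair $(b,c)$ \textbf{surrounds} a frame $\Phi$ if $c$ is above $\Phi$, and
  both $b$ and $bc$ are below $\Phi$.  The frame lies \textbf{inside} a chart
  $(b,c,C)$ if $(b,c)$ surrounds it, and every reading which agrees with
  $\Phi$ and is defined at $b$ and $c$ also agrees with $(b,c,C)$.
\end{definition}

In any reading which agrees with $\Phi$ and is defined at $b$ and $c$,
surrounding means precisely that all three corners are sent into $Z(\bar b,
\bar c)$.  In particular, the corners of a frame inside $(b,c,C)$ belong to
$C$.  The conjunction gate provides a convenient test for lying inside.

\begin{lemma}
  Suppose that $(b,c)$ surrounds $\Phi$, and that for each $x \in A$, some
  reading defined at $x$ agrees with both $\Phi$ and the chart $(b,c,C)$.
  Then $\Phi$ lies inside this chart.
  \label{lem:inside}
\end{lemma}

\begin{proof}
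  Let $(q,r,D)$ be a chart of $\Phi$, and let $p$ be the third corner.  Given
  $x$, put $y = (x \wedge_{b,c} r) \wedge_{b,c} p$, and consider any reading
  which agrees with $\Phi$ and is defined at $b,c,x$.  We apply Lemma
  \ref{lem:gates}(b) twice.  If $\bar x \in Z(\bar b, \bar c)$, then $\bar y =
  \bar p$, so $y \in D$.  Otherwise the image of $x \wedge_{b,c} r$ lies
  outside $Z(\bar b, \bar c)$ and beats $\bar r$, and $\bar y$ is either this
  vertex or $\bar c$.  Then $\bar y$ beats $\bar r$, so $y \notin D$.

  Thus the truth of $\bar x \in Z(\bar b, \bar c)$ is the same in all of these
  readings.  By hypothesis, in one of them it is equivalent to $x \in C$.
\end{proof}

The next lemma says that a walk can leave the inside of a chart only by
passing close to that chart.  It applies however long the walk is.

\begin{lemma}
  Let $\Phi$ lie inside a chart $(b,c,C)$ of a frame $\Psi$, and let $\Phi'$
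  be adjacent to $\Phi$.  If $d(\Phi',\Psi) \geq 4$, then $\Phi'$ also lies
  inside $(b,c,C)$.
  \label{lem:trap}
\end{lemma}

\begin{proof}
  Let $X$ consist of $b$, $c$, and the corners of $\Phi$ and $\Phi'$.  For
  each $x$, there is a reading of $X \cup \{x\}$ which agrees with $\Phi$, and
  it also agrees with $\Phi'$ and with $(b,c,C)$.  By Lemma \ref{lem:inside},
  it suffices to show that $(b,c)$ surrounds $\Phi'$.

  If it does not, then such a reading sends exactly two corners of $\Phi'$
  into $Z(\bar b, \bar c)$.  By Lemmas \ref{lem:two} and \ref{lem:frames}(c),
  a walk of length at most two, with corners in $X$, leads from $\Phi'$ to a
  frame with a chart $(b,c,C_1)$.  The readings above agree with this chart as
  well, so $C_1 = C$.  That frame therefore shares a chart with $\Psi$, giving
  $d(\Phi',\Psi) \leq 3$, a contradiction.
\end{proof}

Say that $\Phi$ is \emph{over}\/ $\Psi$ if every corner of $\Phi$ is above
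$\Psi$, and every corner of $\Psi$ is below $\Phi$.  At moderate distances,
this is the only alternative to nesting.

\begin{lemma}
  If $8 \leq d(\Phi,\Psi) \leq 23$, then one of the two frames lies inside a
  chart of the other, or one is over the other.
  \label{lem:alternative}
\end{lemma}

\begin{proof}
  Let $X$ be the set of corners on a shortest path between them, so that $|X|
  \leq 26$.  Take a reading of $X$ which agrees with both frames, and let
  $\Delta$ and $\Delta'$ be their images.

  We claim that $\Delta'$ cannot be reached from $\Delta$ in four or fewer
  steps within the image of $X$.  Otherwise, Lemma \ref{lem:frames}(c) gives a
  walk of length at most four from $\Phi$ to a frame with image $\Delta'$.  In
  at most three more moves, we replace its corners one at a time by the
  corners of $\Psi$ with the same images.  The resulting frame is $\Psi$ by
  Lemma \ref{lem:frames}(d), so $d(\Phi,\Psi) \leq 7$.  This contradiction
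  proves the claim.

  Suppose that for some arc $(b,c)$ of one cycle, $Z(b,c)$ contains at least
  two vertices of the other.  By the claim and Lemma \ref{lem:two}, it
  contains all three.  Then Lemma \ref{lem:inside}, applied with readings of
  $X \cup \{x\}$, shows that one frame lies inside a chart of the other.  So
  we assume from now on that there is no such arc.

  Suppose next that $\Delta = (p,q,r)$, and that $p \in Z(q',r')$ for an arc
  $(q',r')$ of $\Delta'$.  Then $\Delta'' = (p,q',r')$ is within one step of
  $\Delta'$.  By the claim, $q \neq q'$.  Comparing results against $p$ shows
  that $q \neq r'$ and $q' \neq r$.  If $q$ beat $r'$, or $q'$ beat $r$, then
  $(p,q,r')$ or $(p,q',r)$ would be a 3-cycle within one step of both $\Delta$
  and $\Delta''$, contrary to the claim.  So $r'$ beats $q$, and $r$ beats
  $q'$.  If $q$ beat $q'$, then $p$ and $q$ would both lie in $Z(q',r')$,
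  which we have excluded.  Hence $q'$ beats $q$, and $p, q' \in Z(q,r)$.  Our
  assumption now forces $r' \notin Z(q,r)$.  By Lemma \ref{lem:two}, two steps
  lead from $\Delta''$ to a 3-cycle containing $(q,r)$.  This joins $\Delta'$
  to $\Delta$ in at most four steps, again contrary to the claim.

  Thus each vertex of $\Delta$ beats all of $\Delta'$ or is beaten by all of
  $\Delta'$.  By symmetry the same holds with the cycles exchanged.  So all
  arcs between them point the same way, and one frame is over the other.
\end{proof}

\subsection{Shortest paths}

We are now in a position to count generators along a path.

\begin{lemma}
  Every shortest path in the frame graph has at most $230k^2$ frames.
  \label{lem:diameter}
\end{lemma}

\begin{proof}
  Let $\Phi_0, \ldots, \Phi_L$ be a shortest path.  By an \emph{$i$-frame}\/
  we mean $\Phi_i$ or one of its neighbors.  Call the index $i$
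  \emph{inward}\/ if, for some $j \geq i+10$, some $j$-frame lies inside a
  chart of some $i$-frame $\Psi_i$.  Define \emph{outward}\/ indices in the
  same way, with $j \leq i-10$.

  Suppose that $i$ is inward.  The frames within distance two of $\{\Phi_j : j
  \geq i+10\}$ form a connected set, and each has distance at least seven from
  $\Psi_i$.  One of them lies inside a chart of $\Psi_i$, so by Lemma
  \ref{lem:trap} they all lie inside that chart.  By Lemma
  \ref{lem:frames}(a), the span of every $j$-frame with $j \geq i+10$ is
  contained in the set of that chart, and so has fewer generators than
  $S(\Psi_i)$.  Hence the positive integer $|S(\Psi_i) \cap G|$ strictly
  decreases along the inward indices in each residue class modulo 10.  There
  are therefore at most $10k$ inward indices, and likewise at most $10k$
  outward ones.

  Now let $J$ be an interval containing no index of either kind.  If $i, j \in
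  J$ and $10 \leq j-i \leq 21$, then Lemma \ref{lem:alternative} applies to
  any $i$-frame and any $j$-frame, and shows that one is over the other.  All
  such pairs of frames are connected to each other by moves which replace one
  frame by an adjacent one.  A move cannot change which of the two is over the
  other, since adjacent frames share a corner.  After reversing the path if
  necessary, we may thus assume that the $j$-frame is always over the
  $i$-frame.  By Lemma \ref{lem:frames}(a), for $i, j \in J$ with $10 \leq j-i
  \leq 21$,
  \begin{equation}
    \text{all of $S(\Phi_i)$ is below $\Phi_j$, \quad and \quad all of
    $S(\Phi_j)$ is above $\Phi_i$.}
    \label{eq:stack}
  \end{equation}

  Let $i \in J$ and $v \in S(\Phi_i)$.  We claim that $v$ is below $\Phi_j$
  for every $j \in J$ with $j \geq i+10$.  If not, let $j$ be the first
  exception.  Then $j \geq i+22$ by \eqref{eq:stack}.  Since $v$ is below
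  $\Phi_{j-1}$, it is not above $\Phi_j$, so $v \in S(\Phi_j)$.  But then
  \eqref{eq:stack} puts $v$ above $\Phi_{j-10}$, which is an earlier
  exception.

  Consequently, the spans $S(\Phi_i)$ for $i \in J$ in one residue class
  modulo 10 are disjoint.  Each contains a generator, so $|J| \leq 10k$.
  Altogether, $L+1 \leq 20k + (20k+1) \cdot 10k \leq 230k^2$.
\end{proof}

\section{Local finiteness}

It remains to turn components of the frame graph into congruences.  Fix a
component $\mathcal{O}$, and let $\mathcal{S}$ be the family of all sets $C$
which occur in charts $(b,c,C)$ of its frames.

\begin{lemma}
  The size of $\mathcal{S}$ is at most a number $K$ which depends only on $k$.
  \label{lem:count}
\end{lemma}

\begin{proof}
  By Lemma \ref{lem:diameter}, every chart in $\mathcal{O}$ is obtained from a
  fixed one by at most $460k^2$ rotations.  A rotation replaces the set $C$ of
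  a chart $(b,c,C)$ by a set of the form $\{x : x z_1 z_2 z_3 z_4 \in C\}$.
  It suffices to show that for a given $C$ there are at most $2^k$ sets of
  this form.

  Consider two of them, and let $E$ consist of the elements which lie in both
  or in neither.  Given $x, y \in E$, take a reading which agrees with
  $(b,c,C)$ and is defined at $x$, $y$, and the eight parameters.  On its
  domain, membership in each of the two sets depends only on the image.  Since
  $xy$ has the same image as $x$ or $y$, we have $xy \in E$.  So if $E$
  contains $G$, then $E = A$.  Each set is therefore determined by the
  generators it contains.
\end{proof}

By Lemma \ref{lem:frames}(b), an element which lies in no member of
$\mathcal{S}$ is either above every frame of $\mathcal{O}$ or below every
frame of $\mathcal{O}$.  Let $U$ be the set of elements above every frame.
Write $x \sim x'$ if $x$ and $x'$ belong to the same members of $\mathcal{S}
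\cup \{U\}$.  This relation has index at most $2^{K+1}$, and the next lemma
shows that only $U$ can prevent it from being a congruence.

\begin{lemma}
  If $x \sim x'$, then for every $y \in A$, the products $xy$ and $x'y$ belong
  to the same members of $\mathcal{S}$.
  \label{lem:almost}
\end{lemma}

\begin{proof}
  We first check that $x$ and $x'$ have the same position relative to every
  frame of $\mathcal{O}$.  By the definition of $\sim$, this is true for at
  least one frame.  Suppose that it holds for $\Phi$ and fails for an adjacent
  frame.  Then one of $x, x'$ is above that frame and the other is below it.
  In a reading which agrees with both frames, one beats both shared corners
  and the other is beaten by both.  This is impossible, since each position
  relative to $\Phi$ fixes the results against at least two of its three
  corners.

  Now suppose that $xy \in C$ and $x'y \notin C$ for a chart $(b,c,C)$ in
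  $\mathcal{O}$.  Take a reading of $\{b,c,x,x',y\}$ which agrees with it, and
  recall that $C$ and its complement are closed under multiplication.

  If $y \in C$, then $x' \notin C$, and so $x \notin C$.  It follows that
  $\bar y$ beats $\bar x$, and $\bar x'$ beats $\bar y$.  But $x$ and $x'$
  have the same position relative to the frame determined by $(b,c,C)$ and
  $y$, and each of the four positions other than membership in $C$ fixes the
  result against $\bar y$.  This is a contradiction.

  If $y \notin C$, then $x \in C$, and so $x' \in C$.  This time $\bar x$
  beats $\bar y$, and $\bar y$ beats $\bar x'$.  In particular, $\bar y$ is
  neither $\bar c$ nor $\bar b$.  As $\bar y \notin Z(\bar b, \bar c)$, either
  $\bar y$ beats $\bar c$ or $\bar b$ beats $\bar y$.  In the first case,
  $(\bar x, \bar y, \bar c)$ is one step from $(\bar x, \bar b, \bar c)$, so
  by Lemma \ref{lem:frames}(b) and (c) our reading agrees with a chart
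  $(y,c,C_1)$ in $\mathcal{O}$.  The set $C_1$ contains $x$ but not $x'$.  In
  the second case, $(\bar x', \bar b, \bar y)$ is one step from $(\bar x',
  \bar b, \bar c)$, and we obtain a chart $(b,y,C_2)$ in $\mathcal{O}$ whose
  set contains $x'$ but not $x$.  Both contradict $x \sim x'$.
\end{proof}

Say that a congruence \emph{respects}\/ a set if that set is a union of its
classes.  We control $U$ by means of charts which contain more generators.

\begin{lemma}
  Let $(b,c,C)$ be a chart in $\mathcal{O}$.  Let $\theta$ be a congruence of
  finite index which respects the set of every chart of $A$ that contains more
  generators than $C$ does.  Then the congruence $\theta^*$ of Corollary
  \ref{cor:strong} respects $U$.
  \label{lem:up}
\end{lemma}

\begin{proof}
  It suffices to show that if $x \in U$, $y \mathrel{\theta} x$, and $y \to
  x$, then $y \in U$.  Suppose not.  The element $y$ cannot be a corner of a
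  frame in $\mathcal{O}$, since $\bar x$ would beat $\bar y$ in a reading
  which agrees with that frame.  By Lemma \ref{lem:frames}(a), it lies in no
  member of $\mathcal{S}$, so it is below every frame.  As $yx = y$, the pair
  $(y,x)$ surrounds every frame of $\mathcal{O}$.

  Let $\Phi$ be a frame containing $(b,c,C)$, and let $w, w' \in S(\Phi)$.
  Take a reading which agrees with $\Phi$ and is defined at $w,w',x,y$.  Each
  of $w$ and $w'$ is a corner of $\Phi$ or of a neighbor with which the
  reading agrees, so both are sent into $Z(\bar y, \bar x)$.  Therefore $w$ is
  not null for $(y,x)$.  Also, $w \wedge_{y,x} w'$ has the same image as $w'$,
  and so lies in $S(\Phi)$.  By Lemma \ref{lem:extend}, there is a chart
  $(y,x,D)$ with $D \supseteq S(\Phi)$.

  The set $D$ contains more generators than $C$, so $\theta$ respects it.  But
  for any $w \in D$, a reading which agrees with $(y,x,D)$ shows that $wy \in
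  D$ and $wx \notin D$.  This contradicts $wy \mathrel{\theta} wx$.
\end{proof}

Our remaining theorems follow by downward induction on the number of
generators in a chart.

\begin{proof}[Proof of Theorem \ref{thm:cyclic}]
  For $j = k, k-1, \ldots, 0$, we construct a congruence $\theta_j$ of finite
  index which respects the set of every chart containing more than $j$
  generators.  For $\theta_k$ we take the congruence with one class.

  Suppose that $\theta_j$ has been constructed, with $j \geq 1$.  Consider a
  chart whose set $C$ contains exactly $j$ generators, and define $U$ and
  $\sim$ from its component.  By Lemma \ref{lem:up}, $\theta_j^*$ respects
  $U$.  Together with Lemma \ref{lem:almost}, this shows that the intersection
  of $\theta_j^*$ with $\sim$ is a congruence.  It respects $C$, and its index
  is at most $2^{K+1}$ times the index of $\theta_j^*$.  This bound is finite
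  by Corollary \ref{cor:strong}, and does not depend on the chart.

  A finitely generated groupoid has only finitely many congruences whose index
  is below a given bound, since a homomorphism to a finite groupoid is
  determined by the images of the generators.  So only finitely many different
  congruences arise as the chart varies.  We let $\theta_{j-1}$ be their
  intersection with $\theta_j$.

  Every chart contains a generator, so $\theta_0$ respects the sets of all
  charts.  Suppose that $(xy)z \neq x(yz)$ for some $x,y,z$ in one class of
  $\theta_0$.  Some reading of $\{x,y,z\}$ separates these products.
  Transitive tournaments are associative, so after renaming, $(\bar x, \bar y,
  \bar z)$ is a 3-cycle.  Then $x$ is not null for $(y,z)$, and Lemma
  \ref{lem:extend} gives a chart $(y,z,C)$ with $x \in C$.  Since $y$ is null,
  $y \notin C$, which contradicts $x \mathrel{\theta_0} y$.  Hence every class
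  of $\theta_0$ is a semilattice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  As $\T_{30} \subseteq \T_4$, Theorems \ref{thm:cyclic} and
  \ref{thm:semilattice} show that every finitely generated member of $\T_{30}$
  is finite.  So $\T_{30}$ is a finitely based, locally finite variety which
  contains $\T$.
\end{proof}

\section{Concluding Remarks}

We have shown that finitely many identities of tournaments already force local
finiteness, even though no finite set of them implies all the others.  It
follows that no class of tournaments, finite or infinite, generates an
inherently nonfinitely based variety.

Two quantitative questions remain.  By Je\v{z}ek's theorem and ours, the least
$n$ for which $\T_n$ is locally finite lies between 4 and 30.  We have not
tried to optimize the upper bound, and it would be interesting to know whether
four variables suffice, as they do in Theorem \ref{thm:semilattice}.  Also,
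our induction applies that theorem once for each generator, so the resulting
bound on the size of a $k$-generated member of $\T_{30}$ is enormous.  The
free algebra of $\T$ on $k$ generators has at most $k^{2^{\binom{k}{2}}}$
elements, and we do not know whether some $\T_n$ satisfies a bound which is
doubly exponential in a power of $k$.

\end{document}
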